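\documentclass[10pt,a4paper,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thmint}{Theorem}
\renewcommand{\thethmint}{\Alph{thmint}}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\ii}{\mathrm i}
\newcommand{\wt}{\widetilde}
\newcommand{\Tm}{T_{\max}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Vol}{Vol}

\title[HCF on locally homogeneous complex manifolds]{Hermitian curvature flow on locally homogeneous complex manifolds of arbitrary dimension}
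\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in every dimension, locally homogeneous solutions to the Hermitian curvature flow on compact aspherical manifolds are immortal and of Type III. We also prove that every finite time singularity of a compact locally homogeneous solution is volume collapsing, and that singularities are unavoidable for a natural class of non-aspherical geometries. On surfaces, we show that blowdowns converge to expanding solitons, as conjectured by Pediconi and Pujia. Finally, we show that this conjecture fails in dimension three, where the occurrence of singularities is no longer determined by the topology.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{ST}, Streets and Tian associated to any Hermitian manifold $(X,g_0)$ the parabolic equation
\begin{equation}\label{HCF}
\partial_tg(t)=-K(g(t))\,,\qquad K:=S-Q\,,\qquad g(0)=g_0\,,
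\end{equation}
known as the {\em Hermitian curvature flow} (HCF). Here $S$ is the second Chern-Ricci tensor, and $Q$ is the quadratic expression in the Chern torsion $T$ which makes $K$ variational (see Section \ref{prel}). We write $[0,\Tm)$ for the maximal existence interval, $\nabla$ and $\Omega$ for the Chern connection and its curvature, and $k:=\tr_gK$.

Pediconi and Pujia \cite{PP} analyzed \eqref{HCF} for locally homogeneous non-K\"ahler metrics on compact complex surfaces. By inspecting each model geometry, they proved that $\Tm<\infty$ exactly on Hopf surfaces, where the volume tends to zero. In the other cases they found the Gromov-Hausdorff limit of $(1+t)^{-1}g(t)$. They also predicted that the blowdowns of immortal solutions converge to expanding solitons, and left this open.

\smallskip
All the immortal solutions in \cite{PP} live on aspherical surfaces. Our first result shows that asphericity alone forces immortality, in every dimension. We say that a locally homogeneous Hermitian metric $g_0$ is {\em of normal type} if its lift to the universal cover $\wt X$ is invariant under a connected transitive group $G$ of biholomorphisms, and some bi-invariant metric of $G$ induces a Hermitian metric on $\wt X$. The metric $g_0$ itself may be any $G$-invariant Hermitian metric.

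\begin{thmint}\label{A}
Let $X$ be a compact complex manifold of dimension $n$, and let $g(t)$ be the solution to the HCF starting from a locally homogeneous metric $g_0$.
\begin{enumerate}[i)]
\item If $X$ is aspherical, or has non-negative Kodaira dimension, then $\Tm=\infty$ and
$$|\Omega|+|\nabla T|+|T|^2\leq C(n)\,t^{-1}\quad\text{for all } t>0\,.$$
\item If $X$ is not aspherical and $g_0$ is of normal type, then $\Tm<\infty$.
\item In general, $\Tm<\infty$ if and only if $k(g(t))>0$ for some $t$. In this case $\Vol(X,g(t))\to0$ as $t\to\Tm$.
\end{enumerate}
\end{thmint}

Part (i) applies to every invariant Hermitian structure on a compact nilmanifold or solvmanifold. Part (ii) applies, for instance, to all invariant Hermitian metrics on flag manifolds, and it provides singular solutions on every compact simply connected homogeneous complex manifold (Remark \ref{Cspace}).

\smallskip
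Our second result confirms the prediction of \cite{PP} and identifies the singularity model on Hopf surfaces. The {\em blowdowns} of an immortal solution are the solutions $g_m(t):=m^{-1}g(mt)$ on $\wt X$, with $m\to\infty$.

\begin{thmint}\label{B}
Let $X$ be a compact complex surface, and let $g(t)$ be the solution to the HCF starting from a locally homogeneous non-K\"ahler metric.
\begin{enumerate}[i)]
\item If $X$ is not a Hopf surface, then the blowdowns of $g(t)$ converge in the Cheeger-Gromov sense to an expanding soliton. The limit is flat for hyperelliptic surfaces, and it is the product of the hyperbolic plane and $\C$ for properly elliptic surfaces. For Kodaira and Inoue surfaces it is given by \eqref{solK} and \eqref{solI}, respectively.
\item If $X$ is a Hopf surface, then $(\Tm-t)^{-1}g(t)$ converges smoothly on $X$ to a metric $g_\infty$ with $K(g_\infty)=g_\infty$.
\end{enumerate}
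\end{thmint}

One may hope that the whole two-dimensional picture persists: that $\Tm=\infty$ exactly when $X$ is aspherical, that blowdowns always converge, and that $(1+t)^{-1}g(t)$ always has a compact Gromov-Hausdorff limit. Each of these statements is false.

\begin{thmint}\label{C} \
\begin{enumerate}[i)]
\item There are complex structures $J_\lambda$, $\lambda\in\R$, on $S^2\times T^4$, locally homogeneous under the same group, with the following property. All invariant solutions have $\Tm<\infty$ if $\lambda^2<3$, and all of them are immortal if $\lambda^2\geq3$. For $\lambda^2=3$ there is a non-flat invariant metric with $K=0$.
\item There is a homogeneous complex structure on $S^2\times S^3\times S^3$ which admits both a homogeneous metric with $K=-g$ and homogeneous solutions with $\Tm<\infty$.
\item There is an invariant solution on a compact nilmanifold for which the diameter of $(1+t)^{-1}g(t)$ tends to infinity.
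\end{enumerate}
\end{thmint}

In particular, the normality assumption in Theorem \ref{A} cannot be dropped, even for compact simply connected homogeneous manifolds. By (ii), a general criterion for $\Tm<\infty$ has to involve the initial metric. The stationary solution in (i) is not of Type III, and its blowdowns have no smooth limit.

\smallskip
The closest earlier result in higher dimension is due to Lafuente, Pujia and Vezzoni \cite{LPV}. They proved $K=\Ric^{1,1}$, immortality and convergence to solitons on complex unimodular Lie groups, that is, for bi-invariant complex structures. Our approach to Theorem \ref{A} is modeled on the homogeneous Ricci flow. There, Lafuente \cite{La} detected singularities by means of the scalar curvature, B\"ohm \cite{Bo} proved finite extinction on compact homogeneous spaces other than tori, and B\"ohm, Lafuente and Simon \cite{BLS} derived curvature estimates from a gap theorem, which we also use. For the pluriclosed flow, blowdowns on surfaces were computed by Boling \cite{Bol}, and solvmanifolds were treated in \cite{AL,FLS1,FLS2}; singular and immortal solutions on the same homogeneous space were first observed in \cite{AL}. See \cite{PaPo} for a different choice of $Q$ on compact homogeneous spaces.

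We do not treat metrics which are not locally homogeneous. We also do not know whether blowdown limits on aspherical manifolds of dimension $n\geq3$ are always solitons.

\smallskip
Section \ref{prel} collects the facts we need and expresses $k$ in terms of Lie brackets. Section \ref{general} deals with arbitrary dimension and Section \ref{surf} with surfaces. Section \ref{ex} contains the examples and completes the proofs.

\section{Preliminaries}\label{prel}

\subsection{Basics on HCF}

Let $(X,J,g)$ be Hermitian and $\omega=g(J\cdot,\cdot)$. We use complex traces and norms for $(1,1)$-tensors, so that $\tr_gg=|g|^2=n$. In a unitary frame, set $w_i=T_{ij}^j$ and $|T|^2=\sum_{i,j,l}|T_{ij}^l|^2$. Then $S_{i\bar j}=\Omega_{l\bar li\bar j}$ and
$$
Q_{i\bar j}=\tfrac12T_{il}^p\overline{T_{jl}^p}-\tfrac14T_{lp}^j\overline{T_{lp}^i}-\tfrac12w_i\overline{w_j}+\tfrac12\big(w_p\overline{T_{pj}^i}+\overline{w_p}\,T_{pi}^j\big)\,.
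$$
Let $s=\tr_gS$, and let $\theta=w+\bar w=\Lambda_\omega d\omega$ be the Lee form. We denote by $D$, $\Rm$, $\Ric$ and $\scal$ the Levi-Civita connection and its curvatures. By \cite[Sec.~3]{ST} and \cite{Ga},
\begin{equation}\label{kform}
k=s-\tfrac14|T|^2-\tfrac14|\theta|^2\,,\qquad 2s=\scal+\tfrac12|T|^2+d^*\theta\,.
\end{equation}
Moreover, for a Hermitian variation $h$ of $g$, the computation in \cite[Sec.~3]{ST} gives
\begin{equation}\label{var}
\delta k=-\langle K,h\rangle+\operatorname{div}Y\,,
\end{equation}
where $Y$ is a vector field naturally associated with $(J,g,h)$.

Finally, put $\Theta(g):=\sup_X\max\{|\Omega|,|\nabla T|,|T|^2\}$. If $X$ is compact, then by \cite[Thm.~1.1]{ST} the solution exists for $t\leq c(n)/\Theta(g_0)$, and on this interval
\begin{equation}\label{shi}
|\nabla^j\Omega|+|\nabla^{j+1}T|\leq C(n,j)\,\Theta(g_0)\,t^{-j/2}\,.
\end{equation}

\subsection{Locally homogeneous manifolds}

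A Hermitian metric $g_0$ is {\em locally homogeneous} if its local holomorphic isometries act transitively. If $X$ is compact, then $(\wt X,g_0)$ is homogeneous \cite{Si}. The identity component $G$ of its group of holomorphic isometries contains a finite index subgroup of $\pi_1(X)$ as a lattice, so $G$ is unimodular.

On the space $\M$ of $G$-invariant Hermitian metrics, \eqref{HCF} is an ODE. Deck transformations preserve this ODE and fix $g_0$. Hence its maximal solution is the lift of the maximal solution on $X$.

We shall use two facts about a simply connected homogeneous Riemannian manifold:
\begin{itemize}
\item if it is contractible, then $\scal\leq0$ (B\'erard-Bergery \cite{BB});
\item $|\Rm|\leq C|\Ric|$, where $C$ depends only on the dimension (gap theorem \cite[Thm.~4]{BLS}).
\end{itemize}

\subsection{HCF tensor on homogeneous spaces}

Now let $G$ be any connected unimodular group acting transitively by holomorphic isometries on $\wt X=G/H$. Fix a reductive decomposition $\g=\h\oplus\m$, and let $B$ be the Killing form. Given $g\in\M$ and a $g$-orthonormal basis $E_1,\dots,E_{2n}$ of $\m$, we set
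$$W:=\tfrac12\sum_i[E_i,JE_i]_\m\,.$$
By \cite[7.39]{Be},
\begin{equation}\label{scal}
\scal=-\tfrac12\sum_iB(E_i,E_i)-\tfrac14\sum_{i,j}\big|[E_i,E_j]_\m\big|^2\,.
\end{equation}

\begin{prop}\label{grad}
On $\M$, the HCF is the gradient flow of $k$, and
\begin{equation}\label{key}
2k=\scal-\tfrac12|W|^2\,.
\end{equation}
If $W=0$, then $K=\Ric^{1,1}:=\frac12\big(\Ric+\Ric(J\cdot,J\cdot)\big)$.
\end{prop}

\begin{proof}
Since $G$ is unimodular, invariant vector fields are divergence free. Thus \eqref{var} gives $\operatorname{grad}k=-K$, and \eqref{kform} gives $2k=\scal-\frac12|\theta|^2$. For $Y\in\m$ we have
$$\theta(Y)=\tfrac12\sum_id\omega(E_i,JE_i,Y)=-\omega(W,Y)-\tr\ad_Y=-\omega(W,Y)\,,$$
so $|\theta|=|W|$. If $W=0$, then $g$ is a critical point of $|W|^2$, and the last claim follows from the first variation of $\scal$.
\end{proof}

In particular, along a locally homogeneous solution on a compact manifold,
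\begin{equation}\label{evol}
\dot k=|K|^2\geq\frac{k^2}n\,,\qquad \frac d{dt}\log\Vol=-k\,.
\end{equation}

\section{HCF in arbitrary dimension}\label{general}

In this section, $g(t)$ is a locally homogeneous solution on a compact complex manifold $X$ of dimension $n$.

\subsection{Finite time singularities}

\begin{prop}\label{crit}
If $\Tm=\infty$, then $-n/t\leq k\leq0$ for all $t>0$. If $\Tm<\infty$, then $k\to+\infty$ and $\Vol\to0$ as $t\to\Tm$.
\end{prop}

\begin{proof}
The first claim follows by integrating $\dot k\geq k^2/n$.

Assume $\Tm<\infty$ and set $\ell(t):=\int_0^t|K|$. Then $e^{-\ell}g_0\leq g(t)\leq e^{\ell}g_0$. Since $g(t)$ leaves every compact subset of $\M$, we have $\ell\to\infty$. The components of $K$ are polynomials in those of $g$ and $g^{-1}$, so $\dot\ell\leq Ce^{N\ell}$ for some $C,N>0$. Integrating over $[t,\Tm)$ gives $e^{-N\ell(t)}\leq NC(\Tm-t)$, that is,
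$$\ell(t)\geq\frac{L(t)}N-C'\,,\qquad L(t):=\log\frac{\Tm}{\Tm-t}\,.$$
On the other hand, the Cauchy-Schwarz inequality and \eqref{evol} give
$$\ell(t)^2\leq L(t)\int_0^{\Tm}(\Tm-\tau)\,\dot k(\tau)\,d\tau=L(t)\int_0^{\Tm}\big(k(\tau)-k(0)\big)\,d\tau\,.$$
As $L(t)\to\infty$, the last integral is infinite. Both claims now follow from \eqref{evol}.
\end{proof}

\subsection{Aspherical manifolds and non-negative Kodaira dimension}

To control the torsion we need a rigidity lemma.

\begin{lemma}\label{flat}
An integrable orthogonal complex structure $J$ on Euclidean $\R^{2n}$ which is invariant under a transitive group of isometries is constant.
\end{lemma}

\begin{proof}
We may assume that the group is closed and connected. A Levi subgroup is compact, so it fixes a point. Therefore the radical is transitive. The linear parts of its Killing fields form a solvable, hence abelian, subalgebra of $\mathfrak{so}(2n)$.

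Given $Y\in\R^{2n}$, pick Killing fields $x\mapsto Y+Ax$ and $x\mapsto JY+A'x$ in the radical, where $J$ is evaluated at the origin. They preserve $J$, so $D_YJ=[A,J]$ and $D_{JY}J=[A',J]$ at the origin. Integrability means that $D_{JY}J=JD_YJ$. Hence
$$|D_YJ|^2=-\tr\big(J[A,J][A',J]\big)=-2\tr\big(J[A,A']\big)=0\,.\qedhere$$
\end{proof}

\begin{prop}\label{typeIII}
If $X$ is aspherical or has non-negative Kodaira dimension, then $\Tm=\infty$ and $t\,\Theta(g(t))\leq C(n)$.
\end{prop}

\begin{proof}
If $X$ is aspherical, then \eqref{key} and \cite{BB} give
\begin{equation}\label{case1}
2k\leq\scal\leq0\,.
\end{equation}
If $\sigma\neq0$ is a holomorphic section of the $p$-th power of the canonical bundle, then $ps=g^{\bar ji}\partial_i\partial_{\bar j}\log|\sigma|^2\leq0$ at a maximum point of $|\sigma|$. Since $s$ is constant on $X$, \eqref{kform} gives
\begin{equation}\label{case2}
4k\leq-|T|^2\leq0\,.
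\end{equation}
In both cases $\Tm=\infty$ by Proposition \ref{crit}.

Suppose that the estimate fails. Then there are solutions $(X_i,g_i(t))$ and times $t_i$ with $t_i\Theta(g_i(t_i))\to\infty$. We may assume that all of them satisfy \eqref{case1} or all of them satisfy \eqref{case2}, and that $t_i$ maximizes $t\,\Theta(g_i(t))$ on $[0,t_i]$. After parabolic rescaling,
$$\Theta(g_i(t_i))=1\,,\qquad t_i\to\infty\,,\qquad \Theta\leq2\ \text{ on } [t_i/2,t_i]\,.$$
By \eqref{shi}, all derivatives of $\Omega$ and $T$, and hence of $\Rm$ and $J$, are uniformly bounded on $[t_i-1,t_i]$. By Proposition \ref{crit}, $k\to0$ uniformly on this interval.

We claim that $|\Ric(g_i(t_i))|\to0$. In the aspherical case, \eqref{case1} gives $\scal(g_i(t_i))\to0$. Run the Ricci flow from $g_i(t_i)$. It exists on a uniform interval $[0,\tau_0]$, with uniform bounds on the curvature and its derivatives, and it remains locally homogeneous. Along it, $\partial_\tau\scal=2|\Ric|^2$, and $\scal\leq0$ by \cite{BB}. Hence $\int_0^{\tau_0}|\Ric|^2d\tau\to0$. The integrand is uniformly Lipschitz in $\tau$, and the claim follows.

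In the second case, $T\to0$ by \eqref{case2}, and then $\nabla T\to0$ by interpolation. Moreover $\int_{t_i-1}^{t_i}|K|^2dt\to0$ by \eqref{evol}, and the integrand is uniformly Lipschitz, so $K\to0$. The claim follows because $|\Ric-K|\leq C(|\nabla T|+|T|^2)$.

By the gap theorem, $|\Rm(g_i(t_i))|\to0$. We may therefore pull back $(g_i(t_i),J_i)$, by an exponential map of $\wt X_i$, to balls in $\R^{2n}$ whose radii tend to infinity. A subsequence converges smoothly on compact sets to the Euclidean metric and to an integrable orthogonal complex structure $J_\infty$.

Fix $x\in\R^{2n}$. A holomorphic isometry of $\wt X_i$ taking $\exp(0)$ to $\exp(x)$ lifts to a local holomorphic isometry taking $0$ to $x$, defined on a ball whose radius also tends to infinity. These lifts subconverge to a Euclidean motion which preserves $J_\infty$ and takes $0$ to $x$. By Lemma \ref{flat}, $J_\infty$ is constant. Hence $\Theta(g_i(t_i))\to0$, a contradiction.
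\end{proof}

\subsection{Metrics of normal type}

\begin{prop}\label{normal}
Assume that a bi-invariant metric of $G$ induces a Hermitian metric $\hat g$ on $\wt X=G/H$, and that $\wt X$ is not contractible. Then
$$\tr_{\hat g}K(g)\geq k(\hat g)>0\quad\text{for all } g\in\M\,.$$
Consequently, every $G$-invariant solution satisfies $\Tm\leq\tr_{\hat g}g_0/k(\hat g)$.
\end{prop}

\begin{proof}
Denote the bi-invariant inner product by $(\cdot,\cdot)$ and its norm by $\|\cdot\|$, and take $\m=\h^\perp$. Write $g=(A\cdot,\cdot)$, and choose a $\hat g$-orthonormal basis $e_1,\dots,e_{2n}$ of $\m$ with $Ae_i=x_ie_i$. The tensor $c(Y_1,Y_2,Y_3):=([Y_1,Y_2],Y_3)$ on $\m$ is totally skew-symmetric.

Consider the Hermitian variation $\delta A=-A^2$. By Proposition \ref{grad}, $\delta k=\tr_{\hat g}K(g)$. Formula \eqref{scal} reads
$$\scal(g)=-\tfrac12\sum_i\frac{B(e_i,e_i)}{x_i}-\tfrac14\sum_{i,j,l}c_{ijl}^2\,\frac{x_l}{x_ix_j}\,,$$
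and therefore
$$\delta\scal-\scal(\hat g)=\tfrac14\sum_{i,j,l}\frac{c_{ijl}^2}{x_ix_jx_l}\;x_l(x_l-x_i)(x_l-x_j)\geq0\,.$$
The last step follows by symmetrizing and using Schur's inequality $\sum_{\rm cyc}x(x-y)(x-z)\geq0$ for $x,y,z>0$. Next, $W=\frac12\sum_ix_i^{-1}[e_i,Je_i]_\m$, so $\delta W$ is the vector $\hat W$ associated with $\hat g$. Thus
$$\delta|W|_g^2=2(AW,\hat W)-\|AW\|^2\leq\|\hat W\|^2\,.$$
By \eqref{key}, these two estimates give $\delta k\geq k(\hat g)$.

It remains to show that $k(\hat g)>0$. Put $c_\m=\sum_{i,j}\|[e_i,e_j]_\m\|^2$ and $c_\h=\sum_{i,j}\|[e_i,e_j]_\h\|^2$. O'Neill's formula gives $\scal(\hat g)=\frac14c_\m+c_\h$. The integrability of $J$ reads
$$c=c(J\cdot,J\cdot,\cdot)+c(J\cdot,\cdot,J\cdot)+c(\cdot,J\cdot,J\cdot)\,.$$
Pairing it with $c$, we get $\sum_{i,j}([e_i,e_j]_\m,[Je_i,Je_j]_\m)=\frac13c_\m$. By the Jacobi identity and bi-invariance,
$$\|\hat W\|^2\leq\tfrac14\sum_{i,j}([e_i,Je_i],[e_j,Je_j])=\tfrac12\sum_{i,j}([e_i,e_j],[Je_i,Je_j])\leq\tfrac16c_\m+\tfrac12c_\h\,.$$
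Hence $2k(\hat g)\geq\frac16c_\m+\frac34c_\h$. If the right-hand side vanished, then $\hat g$ would be flat and $\wt X$ would be contractible.

The bound on $\Tm$ follows from $\frac d{dt}\tr_{\hat g}g(t)\leq-k(\hat g)$.
\end{proof}

\begin{rem}\label{Cspace}
Let $G/H$ be a simply connected homogeneous complex manifold with $G$ compact semisimple. By \cite{Wang}, it is a holomorphic principal bundle over a flag manifold, whose fiber is a torus $F$. Moreover, $J$ preserves the splitting $\m=\mathfrak f\oplus\mathfrak f^\perp$ and is orthogonal on $\mathfrak f^\perp$ for the metric $-B$. Passing from $G$ to $G\times F$ adds an arbitrary positive definite tensor on $\mathfrak f$ to the inverse of the normal metric, and we can choose this tensor so that the sum is Hermitian. Thus all $(G\times F)$-invariant Hermitian metrics are of normal type.
\end{rem}

\section{HCF on locally homogeneous surfaces}\label{surf}

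By Wall's classification \cite{Wall}, a locally homogeneous non-K\"ahler metric on a compact complex surface lifts to a left-invariant metric on one of the simply connected groups $(G,J)$ listed in \cite[Sec.~3]{PP}. Each of them has a left-invariant $(1,0)$-frame $\{V,Z\}$ with $[V,\bar V]=0$ and with the brackets below. Here $\lambda,p,q\in\R$, $p\neq0$ and $\varepsilon\in\{0,1\}$, and primary Kodaira surfaces correspond to $\varepsilon=0$.
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|ccc|cc}
&[V,Z]&[V,\bar Z]&[Z,\bar Z]^{1,0}&P&R\\\hline
\text{Hopf}&Z&-\bar Z&(\ii\lambda-1)V&|\alpha|^2-2&\lambda^2+(1+|\alpha|^2)^2\\
\text{hyperelliptic}&V&-V&0&0&|\alpha|^2\\
\text{Kodaira}&\varepsilon Z&-\varepsilon\bar Z&\ii V&\varepsilon|\alpha|^2&1+\varepsilon|\alpha|^4\\
\text{properly elliptic}&-\ii Z&\ii\bar Z&(\ii-\lambda)V&|\alpha|^2+2&\lambda^2+(1-|\alpha|^2)^2\\
\text{Inoue }S^0&-(q+\ii p)V&(q+\ii p)V&-2\ii pZ&8p^2&(9p^2+q^2)|\alpha|^2\\
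\text{Inoue }S^\pm&V&\bar V&\varepsilon V-Z&3&\varepsilon^2+4(\operatorname{Im}\alpha)^2
\end{array}
$$
We now explain the last two columns. In terms of the dual frame $\{\zeta^V,\zeta^Z\}$, write
$$g=a\,|\zeta^V+\alpha\zeta^Z|^2+b\,|\zeta^Z|^2\,,\qquad a,b>0\,,\quad\alpha\in\C\,.$$
Thus $V$ and $Z':=Z-\alpha V$ are orthogonal, with squared norms $a$ and $b$. By \eqref{scal} and \eqref{key},
$$-k=\frac{|[V,Z']|^2+|[V,\bar Z']|^2}{2ab}+\frac{|[Z',\bar Z']^{1,0}|^2}{b^2}+\frac{B(V,\bar V)}{2a}+\frac{B(Z',\bar Z')}{2b}=\frac Pb+\frac{Ra}{b^2}\,.$$
This agrees with the traces of the tensors in \cite[Sec.~3]{PP}. The metric of $\M$ is $a^{-2}da^2+b^{-2}db^2+2ab^{-1}|d\alpha|^2$. Hence, by Proposition \ref{grad}, the HCF is
\begin{equation}\label{ode}
\dot a=-R\,\frac{a^2}{b^2}\,,\qquad\dot b=P+2R\,\frac ab\,,\qquad\dot\alpha=-\frac{\partial_{\bar\alpha}P}a-\frac{\partial_{\bar\alpha}R}b\,.
\end{equation}

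Except in the Hopf case, $G$ is contractible and $P\geq0$. The solution is then immortal, with $a\leq a_0$ and $b\geq b_0$.

We say that the blowdowns {\em converge in the Cheeger-Gromov sense} to $(X_\infty,J_\infty,g_\infty(t))$ if there are pointed diffeomorphisms $\Phi_m:X_\infty\to G$ such that $\Phi_m^*J\to J_\infty$ and $\Phi_m^*g_m(t)\to g_\infty(t)$ smoothly on compact sets, locally uniformly in $t>0$. The limit solves the HCF. It is an {\em expanding soliton} if $g_\infty(t)=t\,\varphi_t^*g_\infty(1)$ for a family of biholomorphisms $\varphi_t$.

\subsection{Hopf surfaces}

\begin{prop}\label{hopf}
On a Hopf surface $\Tm<\infty$, and $(\Tm-t)^{-1}g(t)$ converges to the metric $g_\infty$ with $(a,b,\alpha)=(\frac4{9c},\frac23,0)$, where $c=1+\lambda^2$. Moreover $K(g_\infty)=g_\infty$.
\end{prop}

\begin{proof}
Define a new time $\tau$ by $dt=b\,d\tau$, and put $u=b/a$. Then \eqref{ode} becomes
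$$\alpha'=-(u+2+2|\alpha|^2)\alpha\,,\qquad u'=Pu+3R\,,\qquad(\log b)'=P+2R/u\,.$$
The first two equations have a solution for all $\tau\geq0$, with $u>0$ and $\alpha\to0$. Hence $P\to-2$, $R\to c$, $u\to\frac32c$ and $\dot b=(\log b)'\to-\frac23$. It follows that $b\to0$, that $\Tm=\int_0^\infty b\,d\tau<\infty$, and that $b\sim\frac23(\Tm-t)$. This gives the limit, and the last claim follows from \eqref{ode}.
\end{proof}

The limit is the explicit shrinking solution found in \cite[Sec.~4.2]{PP}.

\subsection{Hyperelliptic, Kodaira and properly elliptic surfaces}

\begin{prop}\label{ell}
The blowdowns converge to flat $\C^2$ on hyperelliptic surfaces, and to
\begin{equation}\label{solK}
g_\infty(t)=\tfrac15\,t^{-1/5}\,|dv+\ii\bar z\,dz|^2+t^{2/5}\,|dz|^2\quad\text{on }\C^2
\end{equation}
on Kodaira surfaces. On properly elliptic surfaces they converge to $|dv|^2+t\,g_{\rm KE}$, where $g_{\rm KE}$ is the metric of the hyperbolic plane with $\Ric=-g_{\rm KE}$. All three limits are expanding solitons.
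\end{prop}

\begin{proof}
We first show that $\alpha$ decays exponentially.
\begin{itemize}
\item In the hyperelliptic case, $\frac d{dt}(b+a|\alpha|^2)\leq0$. So $b$ is bounded, and $\dot\alpha=-\alpha/b$.
\item In the primary Kodaira case, $\alpha$ is constant, and the automorphism $Z\mapsto Z-\alpha V$ allows us to assume $\alpha=0$.
\item In the secondary Kodaira case, $\frac d{dt}|\alpha|\leq-|\alpha|/a_0$.
\item In the properly elliptic case, $b\geq b_0+2t$ and $\frac d{dt}|\alpha|\leq(2/b-1/a_0)|\alpha|$.
\end{itemize}
By \eqref{ode}, $b$ and $1/a$ then grow at most linearly. Let $\bar g(t):=a|\zeta^V|^2+b|\zeta^Z|^2$. In the left-invariant frame, the components of $t^{-1}\bar g(t)$, of its inverse and of its connection grow at most polynomially. Hence $t^{-1}(g(t)-\bar g(t))$ tends to zero with all covariant derivatives, and it suffices to blow down $\bar g(t)$.

In the hyperelliptic case there are global coordinates with $\zeta^Z=dz$ and $\zeta^V=e^{z-\bar z}dv$. Thus $\bar g=a|dv|^2+b|dz|^2$. Since $a^2b$ is constant, $a$ and $b$ have positive limits. We take $\Phi_m=\sqrt m\,{\rm Id}$.

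In the other two cases, $V$ is holomorphic. It generates a closed subgroup isomorphic to $\C$, whose right action preserves $\zeta^V$ and $|\zeta^Z|^2$. So $G$ is a holomorphic principal $\C$-bundle over a Riemann surface $(\Sigma,|\zeta^Z|^2)$, which is the flat plane or a hyperbolic plane, respectively. As $H^1(\Sigma,\mathcal O)=0$, we can write $G=\Sigma\times\C$ and $\zeta^V=dv+\gamma$, where $\gamma$ is a $(1,0)$-form on $\Sigma$.

In the Kodaira case, $|\zeta^Z|^2=|dz|^2$ and $d\gamma=-\ii\,dz\wedge d\bar z$. Adding a holomorphic function of $z$ to $v$, we may assume $\gamma=\ii\bar z\,dz$. Since $\frac d{dt}\log(a^2b)=P/b$ is integrable, $a\sqrt b$ has a limit $c_0\in(0,\infty)$. Then
$$\tfrac d{dt}\,b^{5/2}=\tfrac52Pb^{3/2}+5Ra\sqrt b\longrightarrow5c_0\,,$$
so $b\sim(5c_0t)^{2/5}$ and $b^2/a\sim5t$. Take $\Phi_m(z,v)=(\varrho z,\varrho^2v)$ with $\varrho^2=m/b(m)$. We get
$$m^{-1}\Phi_m^*\bar g(mt)=\frac{m\,a(mt)}{b(m)^2}\,|dv+\ii\bar z\,dz|^2+\frac{b(mt)}{b(m)}\,|dz|^2\,,$$
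which converges to \eqref{solK}.

In the properly elliptic case, $\frac d{dt}(1/a)=R/b^2$ is integrable. So $a\to a_\infty>0$, while $b\sim2t$. With $\Phi_m(z,v)=(z,\sqrt{m/a_\infty}\,v)$, the limit is $|dv|^2+2t|\zeta^Z|^2$. This is a K\"ahler solution to the HCF, hence a K\"ahler-Ricci flow, and therefore $2|\zeta^Z|^2=g_{\rm KE}$.

The three limits are solitons, with $\varphi_t(z,v)$ equal to $t^{-1/2}(z,v)$, $(t^{-3/10}z,t^{-3/5}v)$ and $(z,t^{-1/2}v)$, respectively.
\end{proof}

\subsection{Inoue surfaces}

\begin{prop}\label{inoue}
On an Inoue surface, the blowdowns converge to the expanding soliton
\begin{equation}\label{solI}
g_\infty(t)=|\zeta^V|^2+Pt\,|\zeta^Z|^2\,.
\end{equation}
It lives on $(G,J)$ itself for type $S^0$, and on the model with $\varepsilon=0$ for type $S^\pm$.
\end{prop}

\begin{proof}
Here $P$ is a positive constant, so $b\geq b_0+Pt$ and $|\alpha|$ is non-increasing. As above, $a\to a_\infty>0$ and $b\sim Pt$. Put $\varrho=\sqrt{m/a_\infty}$. In the frame $\{\varrho V,Z\}$, the metric $g_m(t)$ has coordinates
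$$\big(a(mt)/a_\infty,\ b(mt)/m,\ \alpha(mt)/\varrho\big)\longrightarrow(1,Pt,0)\,.$$
For type $S^0$, and for type $S^\pm$ with $\varepsilon=0$, rescaling $V$ defines a holomorphic automorphism of $G$. This proves the convergence in these cases, and it shows that \eqref{solI} is a soliton.

For $\varepsilon=1$, the new frame satisfies the relations of the table with $\varepsilon$ replaced by $1/\varrho$, which tends to $0$. All these Lie algebras are completely solvable, so their exponential maps are diffeomorphisms. In exponential coordinates, the left-invariant frame depends smoothly on the structure constants. These coordinates therefore provide the maps $\Phi_m$.
\end{proof}

\section{Examples in higher dimension}\label{ex}

We fix a basis of $\mathfrak{su}(2)$ with $[e_i,e_j]=\epsilon_{ijl}e_l$. In the first two examples $\h=\R e_3$, and $\m$ is spanned by the remaining basis vectors.

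\subsection{A family of threefolds}

Let $G=\R^4\rtimes{\rm SU}(2)$, where $\R^4$ has basis $v_0,\dots,v_3$, the vector $v_0$ is central, and $[e_i,v_j]=\epsilon_{ijl}v_l$. Then $X=\Z^4\backslash G/H$ is diffeomorphic to $S^2\times T^4$. We set
$$J_\lambda e_1=e_2\,,\qquad J_\lambda v_1=v_2\,,\qquad J_\lambda v_3=v_0+\lambda v_3\,.$$
The space $\h^\C\oplus\m^{0,1}$ lies in the subalgebra spanned by $e_3$, $v_3$, $v_0$, $e_1+\ii e_2$, $v_1+\ii v_2$, and it contains the derived algebra of the latter. Hence it is a subalgebra, and $J_\lambda$ is integrable. For $\lambda=0$, this is the classical twistor space of a flat torus.

\begin{prop}\label{ex1}
All $G$-invariant solutions on $(X,J_\lambda)$ have $\Tm<\infty$ if $\lambda^2<3$, and all of them are immortal if $\lambda^2\geq3$. For $\lambda^2=3$ there is a non-flat invariant metric with $K=0$.
\end{prop}

\begin{proof}
For each $g\in\M$ there are unique $\sigma,\tilde\sigma\in\R$ such that the complex lines through $v_3$, $v_1$ and $e_1+\sigma v_1+\tilde\sigma v_2$ are orthogonal. Let $x,y,b$ be the squared norms of these three vectors, and put $c=1+\lambda^2$. We have $B(e_1,e_1)=-4$ and $W=2\sigma v_3/b$. Thus \eqref{scal} and \eqref{key} give
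$$k=\frac1b\Big(2-\frac x{2y}-\frac{cy}{2x}\Big)-\frac{2\sigma^2x}{b^2}\leq\frac{2-\sqrt c}b\,.$$
If $c\geq4$, then $k\leq0$ on $\M$, and all solutions are immortal by Proposition \ref{crit}. If $c=4$, the metrics with $x=2y$ and $\sigma=0$ maximize $k$, so they have $K=0$. They are not flat, since $X$ is not aspherical.

Now let $c<4$. The metric of $\M$ is $x^{-2}dx^2+y^{-2}dy^2+b^{-2}db^2+2yb^{-1}(d\sigma^2+d\tilde\sigma^2)$. With $r=x/y$, $\mu=\sigma^2x/b$ and $dt=b\,d\tau$, the gradient flow of $k$ yields
$$r'=c-r^2-2\mu r\,,\qquad\mu'=\mu\,(2-5r-6\mu)\,.$$
This system has a solution for all $\tau\geq0$. For large $\tau$ we have $\mu\leq\frac12$, and then eventually $r\geq\frac12$, because $c\geq1$. Hence $\mu\to0$, $r\to\sqrt c$ and $bk\to2-\sqrt c>0$. By Proposition \ref{crit}, $\Tm<\infty$.
\end{proof}

\subsection{A simply connected homogeneous fourfold}

For $\delta\geq0$, let
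$$\g_\delta=\mathfrak{su}(2)\otimes\R[\xi]/(\xi^3-\delta\xi)\,,\qquad u_i=\xi e_i\,,\qquad v_i=\xi^2e_i\,,$$
and set $Je_1=e_2$, $Ju_1=u_2$, $Jv_1=v_2$, $Ju_3=v_3$. As before $J$ is integrable, since $\h^\C\oplus\m^{0,1}$ lies between the subalgebra $\langle e_3,e_1+\ii e_2\rangle\otimes\R[\xi]/(\xi^3-\delta\xi)$ and its derived algebra.

For $\delta>0$ we have $\g_\delta\cong\mathfrak{su}(2)^3$, and $\h$ generates the diagonal circle. We obtain a homogeneous complex manifold $X_\delta={\rm SU}(2)^3/{\rm U}(1)$, diffeomorphic to $S^2\times S^3\times S^3$.

\begin{prop}\label{ex2}
For small $\delta>0$, the manifold $X_\delta$ has an invariant metric with $K=-g$ and an invariant metric with $k>0$.
\end{prop}

\begin{proof}
The space $\M$ does not depend on $\delta$, and the function $k_\delta$ given by \eqref{scal} and \eqref{key} is smooth in $\delta$ up to $\delta=0$. The subspaces $\mathfrak t=\langle u_3,v_3\rangle$ and $\mathfrak n=\langle e_i,u_i,v_i:i=1,2\rangle$ are orthogonal for every $g\in\M$.

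Consider the automorphisms given by $\xi\mapsto-\xi$ and by $(e_1,e_2,e_3)\mapsto(e_1,-e_2,-e_3)$. They preserve $\h$, $\mathfrak t$ and $\mathfrak n$, and they commute with $J$ up to a sign on each of $\mathfrak t$ and $\mathfrak n$. Hence they act isometrically on $\M$. They preserve $k_\delta$, because $\mathfrak t$ is abelian and does not contribute to $W$. Therefore $\operatorname{grad}k_\delta$ is tangent to their fixed point set.

This set consists of the metrics for which the complex lines through $u_3$, $u_1$, $v_1$ and $e_1+\sigma v_1$ are orthogonal, for some $\sigma\in\R$. Let $x,y,z,b$ be the squared norms of these four vectors, and let $\mathcal N$ be the hypersurface $xyzb=1$ of the fixed point set. Every critical point of $k_\delta|_{\mathcal N}$ satisfies $K=\frac k4g$.

At $\delta=0$ we have $B(e_1,e_1)=-6$ and $W=(\frac{2\sigma}b+\frac1y)v_3$, so
$$2k_0=\frac1b\Big(6-\frac xy-\frac yx-\frac xz-\frac zx\Big)-\frac z{xy}-\frac x2\Big[\frac1{y^2}+\frac{4\sigma^2}{b^2}+\Big(\frac{2\sigma}b+\frac1y\Big)^2\Big]\,.$$
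This is positive for $x=y=z=1$, $\sigma=0$ and $b=\frac12$, which proves the second claim. For the first claim, it suffices to find a non-degenerate critical point of $k_0|_{\mathcal N}$ with $k_0<0$. Indeed, such a point persists for small $\delta$ by the implicit function theorem, and we can then rescale the metric.

Set $r=y/x$, $\rho=x/z$ and $\nu=\frac{2\sigma}b+\frac1{2y}$. On $\mathcal N$,
$$-2k_0=\frac{Er}\rho\,x^3+\frac{4r+3\rho}{4r^2\rho}\,\frac1x+x\nu^2\,,\qquad E:=r+\frac1r+\rho+\frac1\rho-6\,.$$
When $E>0$, this function has a non-degenerate positive minimum in $(x,\nu)$. The minimum value is a constant multiple of $e^{\Psi/4}$, where
$$\Psi(r,\rho)=\log E+3\log(4r+3\rho)-5\log r-4\log\rho\,.$$
So we need a non-degenerate critical point of $\Psi$ in $\{E>0\}$. The critical point equations are
\begin{equation}\label{critical}
r-\frac1r=pE\,,\quad\rho-\frac1\rho=qE\,,\qquad p=5-3\vartheta\,,\quad q=1+3\vartheta\,,\quad\vartheta=\frac{4r}{4r+3\rho}\,.
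\end{equation}
For each $\vartheta\in[0,1]$, the equation $\sqrt{4+p^2E^2}+\sqrt{4+q^2E^2}=E+6$ has a unique positive root $E$ by convexity, and this root is continuous in $\vartheta$. The first two equations in \eqref{critical} then define $r,\rho>1$, consistently with the definition of $E$. The resulting continuous map $\vartheta\mapsto4r/(4r+3\rho)$ of $[0,1]$ has a fixed point, which solves \eqref{critical}.

In the variables $(\log r,\log\rho)$, the Hessian of $\Psi$ at this point is the quadratic form
$$(\eta_1,\eta_2)\longmapsto\frac{r+r^{-1}}E\,\eta_1^2+\frac{\rho+\rho^{-1}}E\,\eta_2^2+3\vartheta(1-\vartheta)(\eta_1-\eta_2)^2-(p\eta_1+q\eta_2)^2\,.$$
It is positive on $(q,-p)$. Adding the first two equations in \eqref{critical} gives $5E=6-\frac2r-\frac2\rho>2$, so its value on $(1,1)$ is $1+\frac6E-36<0$. An indefinite form in two variables is non-degenerate, and the proof is complete.
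\end{proof}

\subsection{A nilmanifold}

Let $\g$ have an orthonormal basis formed by the vectors $f_{jl}$, $z_j$, $u$, $u_j$, with $1\leq j\leq3$ and $1\leq l\leq6$, together with their images under $J$. The non-zero brackets are
$$[f_{jl},Jf_{jl}]=(-1)^l\sqrt{\tfrac6{11}}\,z_j\,,\qquad[Jz_j,u]=\sqrt{\tfrac8{11}}\,u_j\,,\qquad[Jz_j,Ju]=\sqrt{\tfrac8{11}}\,Ju_j\,.$$
This Lie algebra is $2$-step nilpotent. The differential of a $(1,0)$-form has no $(0,2)$-part, so $J$ is integrable. After rescaling $z_j$, $u_j$ and $Ju_j$, the structure constants become integers. By Malcev's criterion, this rational structure gives a compact nilmanifold $X=\Gamma\backslash G$ of complex dimension $25$.

\begin{prop}\label{ex3}
The solution starting from this metric satisfies ${\rm diam}(X,g(t))\geq C(1+t)^{6/11}$ for some $C>0$.
\end{prop}

\begin{proof}
The alternating signs give $W=0$, so $K=\Ric^{1,1}$. By \cite[7.38]{Be}, $\Ric$ is diagonal in our basis, and each listed bracket $[Y_1,Y_2]=\beta Y_3$ contributes $\frac12\beta^2(-1,-1,1)$ to its eigenvalues on $(Y_1,Y_2,Y_3)$. Thus, on the complex lines through $f_{jl}$, $z_j$, $u$ and $u_j$, the eigenvalues of $K$ are
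$$-\tfrac3{11}\,,\qquad\tfrac5{11}\,,\qquad-\tfrac{12}{11}\,,\qquad\tfrac4{11}\,.$$
Those of ${\rm Id}+K$ are $\frac1{11}(8,16,-1,15)$, so ${\rm Id}+K$ is a derivation commuting with $J$. It follows that $g(t)=g_0\big((1+t)^{-K}\cdot,\cdot\big)$. The projection $\g\to\langle u,Ju\rangle$ induces a Riemannian submersion from $(X,g(t))$ onto a flat $2$-torus, whose metric is $(1+t)^{12/11}$ times a fixed one. The claim follows.
\end{proof}

It remains to assemble the main results.

\begin{proof}[Proof of Theorems \ref{A}, \ref{B} and \ref{C}]
The three parts of Theorem \ref{A} are Propositions \ref{typeIII}, \ref{normal} and \ref{crit}, respectively. Theorem \ref{B} follows from Propositions \ref{hopf}, \ref{ell} and \ref{inoue}. Theorem \ref{C} follows from Propositions \ref{ex1}, \ref{ex2} and \ref{ex3}, together with Proposition \ref{crit}.
\end{proof}

\end{document}
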